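\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\avg}[1]{\langle #1\rangle_\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Darcy's law at low Mach number]{Darcy's law for a compressible fluid at low Mach number: a short proof by compactly supported correctors}
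\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a compressible viscous fluid at low Mach number in a three-dimensional domain that contains particles of size $\eps^\alpha$ at distances of order $\eps$, where $1<\alpha<3$. H\"ofer, Kowalczyk and Schwarzacher proved that the rescaled velocity and pressure converge to a solution of Darcy's law. We give a short, self-contained proof of their theorem. The Stokes flow past one particle is replaced by a smooth, compactly supported approximation, which is estimated by scaling alone. A single family of test functions then gives the limits of both the velocity and the pressure. The argument treats all adiabatic exponents $\gamma>\frac32$ at once and needs a weaker condition on the Mach number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and description of the main result}

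Let $\Omega\subset\R^3$ be a smooth bounded domain. The reference particle $\Tcal\Subset B_1$ is the closure of a nonempty smooth open set, and $B_1\setminus\Tcal$ is connected. From a grid of mesh size $2\eps$, select the cubes $P_i=x_i+(-\eps,\eps)^3$ that lie in $\Omega$. For $\alpha\in(1,3)$ put
\[
a=\eps^\alpha,\qquad \sigma=\eps^{\frac{3-\alpha}2},\qquad \Tcal_i=x_i+a\Tcal,\qquad \Oe=\Omega\setminus\bigcup_i\Tcal_i .
\]
Thus $a\le\eps\le\sigma\to0$ and $a\sigma^2=\eps^3$. In $(0,T)\times\Oe$ the fluid obeys
\begin{equation}\label{NS}
\begin{cases}
\sigma^2\partial_t(\rho_\eps u_\eps)+\dv(\rho_\eps u_\eps\otimes u_\eps)-\Delta u_\eps-\nabla\dv u_\eps+\eps^{-\beta}\nabla\rho_\eps^\gamma=\rho_\eps f+g,\\
\sigma^2\partial_t\rho_\eps+\dv(\rho_\eps u_\eps)=0,
\end{cases}
\end{equation}
with $u_\eps=0$ on $\partial\Oe$. H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} showed that, for $\gamma>\frac32$ and large enough $\beta$, the density tends to a constant $\rho_0$, while $\sigma^{-2}u_\eps$ and the pressure tend to the solution of
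\begin{equation}\label{Darcy}
\Rcal u+\nabla p=\rho_0f+g,\quad \dv u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega .
\end{equation}
We prove this under the single condition $\beta>3\alpha-\frac32\min\{\gamma,2\}$, which follows from theirs (Theorem~\ref{thm:main}). The same tools give their result for a steady model (Theorem~\ref{thm:steady}).

\subsection{Heuristics leading to the proof}

For $\xi\in\R^3$ let $(w_\xi,\pi_\xi)$ be the Stokes flow past the reference particle,
\begin{equation}\label{ext}
-\Delta w_\xi+\nabla\pi_\xi=0,\quad \dv w_\xi=0\ \text{ in }\R^3\setminus\Tcal,\qquad w_\xi=0\ \text{ on }\partial\Tcal,\qquad w_\xi\to\xi\ \text{ at infinity}.
\end{equation}
With $n$ pointing into the fluid, the resistance matrix is defined by
\begin{equation}\label{R}
8\Rcal\xi=\int_{\partial\Tcal}\big(\nabla w_\xi+\nabla w_\xi^{\mathsf T}-\pi_\xi I\big)n .
\end{equation}
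A particle of size $a$ in a slow stream of velocity $\xi$ thus feels the force $8a\Rcal\xi$. Dividing by the cell volume $8\eps^3$ gives the friction $\sigma^{-2}\Rcal\xi$, which explains \eqref{Darcy}.

By Green's formula, this force is also a volume integral that involves only $\nabla w_\xi$ and $\pi_\xi$, see \eqref{green}. It is therefore stable when these two functions are perturbed in $L^2$. At the price of an error $\delta$, we may replace $w_\xi-\xi$ and $\pi_\xi$ by smooth functions of compact support. After rescaling, these live in tiny disjoint balls, and each derivative costs a factor $a^{-1}$. We let $\eps\to0$ first and $\delta\to0$ afterwards.

\subsection{Previous results}

For incompressible flow, Darcy's law was derived by Tartar \cite{Ta} when $\alpha=1$ and by Allaire \cite{Al} when $1<\alpha<3$. The second regime was revisited by means of a cell problem in \cite{Lu}, by layer potentials in \cite{JLP}, and for random particles in \cite{Gi}.

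For compressible flow, the case $\alpha=1$ is due to Masmoudi \cite{Ma}; see \cite{HNO,GBNN} for other approaches. Low Mach limits in perforated domains were obtained in \cite{HKS} for $1<\alpha<3$, in \cite{BO,BLMO} for $\alpha=3$, and in \cite{BFO} for smaller particles. We know of no proof of the theorems of \cite{HKS} other than the original one.

Several of our ingredients are borrowed. The method of oscillating test functions is Tartar's. Truncating a capacity problem at a large fixed multiple of the hole size is familiar from $\Gamma$-convergence, see Ansini and Braides \cite{AB}. Test fields are adapted to the particles by cut-offs and local corrections of the divergence in \cite{DFL,Hi,BFO}, among other places. The splitting of the density fluctuation in \eqref{h} is standard for low Mach limits \cite{LM}. From \cite{HKS} we take the idea of testing the continuity equation with the pressure of the corrector.

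Our contribution is to truncate the velocity and the pressure of the corrector independently, and to prove a drag estimate for the result that is uniform in the test field (Lemma~\ref{lem:drag}). Because of this uniformity, the evolutionary problem needs no a priori estimate for the pressure.

\subsection{Significance and open problems}

The proof in \cite{HKS} rests on two substantial earlier results. One is the Bogovski\u{\i} operator of the perforated domain, with its $\eps$-dependent bounds \cite{DFL,LS}. The other is Allaire's convergence theorem for his correctors. The proof then adds $L^s$ bounds for these correctors, which require pointwise decay of the exterior flow and Stokes estimates in annuli. It also splits the pressure into two parts that are estimated separately, and it distinguishes $\gamma\ge2$ from $\gamma<2$ in four places.

None of these steps occurs below. We quote only textbook facts about fixed domains, and we prove every estimate that depends on $\eps$. For $\gamma\ge2$, the threshold for $\beta$ also drops from $\frac32(\gamma+2)(\alpha-1)$ to $3(\alpha-1)$. We obtain no rate of convergence, and we do not address the case $\beta=0$ of \cite[Conjecture~1.1]{HKS}.

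\subsection{Organization of the paper}

Section~\ref{sec:results} states the theorems. Section~\ref{sec:prep} constructs the test functions and reduces Darcy's law to three conditions. These are checked for the steady model in Section~\ref{sec:steady} and for \eqref{NS} in Section~\ref{sec:unsteady}. The proof of the main theorem does not use Section~\ref{sec:steady}.

\section{Statement of the main results}\label{sec:results}

\subsection{Notation}

Functions on $\Oe$ are extended by zero without change of notation. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $L^m_T(L^s)$ for $L^m(0,T;L^s(\Omega))$, and $\iint$ for the integral over $(0,T)\times\Omega$. The mean over $\Oe$ is denoted by $\avg{\cdot}$, and
\[
\bar\rho_\eps=\avg{\rho_\eps},\qquad v_\eps=\sigma^{-2}u_\eps,\qquad p_\eps=\eps^{-\beta}\big(\rho_\eps^\gamma-\avg{\rho_\eps^\gamma}\big)\mathbf 1_{\Oe}.
\]
Constants $C$ depend neither on $\eps$ nor on the parameter $\delta$ introduced below, whereas $C_\delta$ may depend on $\delta$. We always take $\eps$ small, depending on $\delta$.

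Let $L^2_{\rm sol}$ be the closure in $L^2(\Omega)$ of the solenoidal fields in $C_c^\infty(\Omega)$. By the Helmholtz decomposition, its orthogonal complement is $\nabla H^1(\Omega)$. A solution of \eqref{Darcy} is a pair $u\in L^2(0,T;L^2_{\rm sol})$, $p\in L^2(0,T;H^1(\Omega))$ that satisfies the first equation and $\int_\Omega p(t)=0$. Time is omitted in the steady case.

\subsection{Main result for the steady system}

Let $\gamma\ge1$, $m_0>0$, $g\in L^2(\Omega)$ and $f\in L^{2\gamma/(\gamma-1)}(\Omega)$. We consider pairs $(\rho_\eps,u_\eps)\in L^{2\gamma}(\Oe)\times H^1_0(\Oe)$ with $\rho_\eps\ge0$ and $\int\rho_\eps=m_0$ that solve
\begin{equation}\label{St}
-\Delta u_\eps+\eps^{-\beta}\nabla\rho_\eps^\gamma=\rho_\eps f+g,\qquad \dv(\rho_\eps u_\eps)=0\qquad\text{in }\mathcal D'(\Oe)
\end{equation}
and satisfy the energy inequality $\|\nabla u_\eps\|_2^2\le\int(\rho_\eps f+g)\cdot u_\eps$.

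\begin{theorem}\label{thm:steady}
Let $1<\alpha<3$, $\gamma\ge1$ and $\beta>\frac32(\alpha-1)$. Then $\rho_\eps\to\rho_0:=m_0/|\Omega|$ in $L^{2\gamma}(\Omega)$. Moreover $v_\eps\weak u$ and $p_\eps\weak p$ in $L^2(\Omega)$, where $(u,p)$ is the unique solution of \eqref{Darcy}.
\end{theorem}

This contains \cite[Theorem~2.1]{HKS}, where $\beta>\frac32(\gamma+1)(\alpha-1)$ is assumed.

\subsection{Main result for the evolutionary system}

Let $\gamma>\frac32$ and $f,g\in L^\infty((0,T)\times\Omega)$. The initial density $\rho_{\eps0}\ge0$ and the initial velocity $u_{\eps0}$ are assumed to satisfy
\begin{equation}\label{data}
\avg{\rho_{\eps0}}\to\rho_0>0,\qquad
\int_{\Oe}\big|\rho_{\eps0}^{\gamma/2}-\avg{\rho_{\eps0}}^{\gamma/2}\big|^2\le C\eps^\beta,\qquad
\int_{\Oe}\rho_{\eps0}|u_{\eps0}|^2\le C .
\end{equation}
By a weak energy solution of \eqref{NS} we mean a pair $0\le\rho_\eps\in L^\infty(0,T;L^\gamma(\Oe))$, $u_\eps\in L^2(0,T;H^1_0(\Oe))$ with the following properties. The momentum equation holds in $\mathcal D'((0,T)\times\Oe)$ and the continuity equation holds in $\mathcal D'((0,T)\times\R^3)$. For almost every $t$ we have $\bar\rho_\eps(t)=\avg{\rho_{\eps0}}$ and
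\begin{equation}\label{energy}
\sigma^2\bigg[\int_{\Oe}\frac{\rho_\eps|u_\eps|^2}{2}+\frac{\rho_\eps^\gamma}{(\gamma-1)\eps^\beta}\bigg]_0^t
+\int_0^t\!\!\int_{\Oe}|\nabla u_\eps|^2+(\dv u_\eps)^2
\le\int_0^t\!\!\int_{\Oe}(\rho_\eps f+g)\cdot u_\eps ,
\end{equation}
where the bracket at time $0$ is evaluated on the initial data. Such solutions exist by \cite{FNP}.

\begin{theorem}\label{thm:main}
Let $1<\alpha<3$, $\gamma>\frac32$ and $\kappa=\min\{\gamma,2\}$. Assume \eqref{data} and
\begin{equation}\label{beta}
\beta>3\alpha-\tfrac32\kappa .
\end{equation}
Let $q=\frac{3\kappa}{3+\kappa}\in(1,\frac65]$. Then every sequence of weak energy solutions satisfies
\begin{alignat*}{2}
\rho_\eps^{\gamma/2}&\to\rho_0^{\gamma/2}\quad&&\text{strongly in }L^\infty(0,T;L^2(\Omega)),\\
v_\eps&\weak u&&\text{weakly in }L^2((0,T)\times\Omega),\\
p_\eps&\to p&&\text{strongly in }H^{-1}(0,T;L^q(\Omega)),
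\end{alignat*}
where $(u,p)$ is the unique solution of \eqref{Darcy}.
\end{theorem}

\begin{rem}
This contains the main result \cite[Theorem~2.3]{HKS}. There it is assumed that $\beta>\frac32(\gamma+2)(\alpha-1)$, and for $\gamma<2$ also, among other things, that $\beta>3(\alpha-1)+\gamma(\alpha+3)$. These conditions imply \eqref{beta}. The conclusion there is that $p_\eps=p_{\eps,1}+p_{\eps,2}$ with $p_{\eps,1}\to0$ in $H^{-1}(0,T;L^q(\Omega))$ for some $q\in(1,2]$ and $p_{\eps,2}\weak p$ in $L^2$. One may take $p_{\eps,1}=p_\eps-p$ and $p_{\eps,2}=p$.
\end{rem}

\begin{rem}
The last bound in \eqref{data} is tacit in the arXiv version of \cite{HKS}, where it is used in the Gronwall argument for Lemma~5.1. It cannot simply be dropped. Take $\gamma>3$, $f=g=0$, $\rho_{\eps0}=1$ and $u_{\eps0}=M\varphi$ with a solenoidal $0\ne\varphi\in C_c^\infty(\Oe)$. A solution from \cite{FNP} attains its initial momentum weakly and satisfies $\|\nabla u_\eps\|_{L^2_T(L^2)}\le C(\eps)M$. Suppose that $\|\rho_\eps\|_{L^\infty_T(L^\gamma)}+\|u_\eps\|_{L^2_T(L^2)}\le1/\eps$. Testing with $(T-t)\varphi$ and interpolating gives
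\[
M\le C(\eps)\Big(1+\iint\rho_\eps|u_\eps|^2\Big)\le C(\eps)\big(1+M^{3/\gamma}\big).
\]
For large $M=M(\eps)$ this is impossible, so the solutions are unbounded as $\eps\to0$.
\end{rem}

\section{Preparations}\label{sec:prep}

We use the inequalities of Sobolev, Morrey, Poincar\'e and Hardy and Rellich's theorem on fixed domains, together with the two classical facts below. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ near $\Tcal$.

\smallskip
\noindent\textbf{(B)} \emph{Bogovski\u{\i}'s lemma} \cite[Section~III.3]{Ga}. For a bounded Lipschitz domain $G$ there is a linear map $\Bcal_G$ from $\{\psi\in C_c^\infty(G):\int\psi=0\}$ to $C_c^\infty(G;\R^3)$ such that $\dv\Bcal_G\psi=\psi$ and $\|\nabla\Bcal_G\psi\|_{L^s}\le C(G,s)\|\psi\|_{L^s}$ for all $1<s<\infty$. Translating or dilating $G$ does not change the constant. We only need $G=\Omega$ and copies of $B_1\setminus\Tcal$.

\smallskip
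\noindent\textbf{(S)} \emph{The exterior Stokes problem} \cite[Chapter~V]{Ga}. Let $\mathcal V$ be the completion of the solenoidal fields in $C_c^\infty(\R^3\setminus\Tcal)$ in the norm $\|\nabla\cdot\|_{L^2}$. The solution of \eqref{ext} is linear in $\xi$, is smooth up to $\partial\Tcal$, and satisfies
\[
w_\xi\in\xi-\tfrac12\curl\big(\zeta(y)\,\xi\times y\big)+\mathcal V,\qquad \pi_\xi\in L^2(\R^3\setminus\Tcal).
\]
This is the usual construction of the solution by the Lax--Milgram lemma. We extend $w_\xi$ and $\pi_\xi$ by zero to $\Tcal$.

\subsection{Poincar\'e's inequality in the perforated domain}

For $\phi\in H^1_0(\Omega)$ let $\phi_i$ be the mean of $\phi$ over $\Tcal_i$, and let $\phi^\sharp=\sum_i\phi_i\mathbf 1_{P_i}$. For $1\le L\le\eps/a$, Poincar\'e's inequality on $B_L$ gives after scaling
\begin{equation}\label{Ploc}
\|\phi-\phi_i\|_{L^s(B_{La}(x_i))}\le C(L,s)\,a\,\|\nabla\phi\|_{L^s(B_{La}(x_i))}.
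\end{equation}
On the whole domain we have the following variant of an inequality of Allaire \cite{Al}.

\begin{lem}\label{lem:P}
For $\phi\in H^1_0(\Omega)$ we have $\|\phi-\phi^\sharp\|_2\le C\sigma\|\nabla\phi\|_2$. In particular $\|\phi^\sharp\|_2\le C\|\nabla\phi\|_2$, and $\|z\|_2\le C\sigma\|\nabla z\|_2$ for $z\in H^1_0(\Oe)$.
\end{lem}

\begin{proof}
Let $b$ be the mean of $\phi$ over $P_i$. The Sobolev--Poincar\'e inequality is scale invariant, so
\[
|\phi_i-b|\le|\Tcal_i|^{-1/6}\|\phi-b\|_{L^6(P_i)}\le Ca^{-1/2}\|\nabla\phi\|_{L^2(P_i)}.
\]
Hence $\|\phi-\phi_i\|_{L^2(P_i)}\le C(\eps+\eps^{3/2}a^{-1/2})\|\nabla\phi\|_{L^2(P_i)}\le C\sigma\|\nabla\phi\|_{L^2(P_i)}$. Up to a null set, $\Omega\setminus\bigcup_iP_i$ lies within distance $C\eps$ of $\partial\Omega$. By Hardy's inequality in $\Omega$, the $L^2$ norm of $\phi$ on this set is at most $C\eps\|\nabla\phi\|_2$. For the last claim, note that $z^\sharp=0$.
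\end{proof}

\subsection{Compactly supported oscillating test functions}

Suppose that $z\in H^1_{\rm loc}(\R^3)$ vanishes on $\Tcal$ and equals a constant vector $b$ outside a bounded set. Testing \eqref{ext} with $z-b$ and using \eqref{R}, we get
\begin{equation}\label{green}
\int_{\R^3}\nabla w_\xi:\nabla z-\pi_\xi\dv z=8\,b\cdot\Rcal\xi .
\end{equation}
The transposed gradient does not contribute, since $\int\nabla w_\xi^{\mathsf T}:\nabla z=\int\dv w_\xi\,\dv z=0$.

Let $\delta\in(0,1]$. By (S) and the density of $C_c^\infty$ in $L^2$, applied to $\xi=e_1,e_2,e_3$, there are $L=L(\delta)\ge1$ and functions $V_\xi\in C_c^\infty(B_L;\R^3)$, $\Pi_\xi\in C_c^\infty(B_L\setminus\Tcal)$, linear in $\xi$, with
\begin{equation}\label{approx}
\dv V_\xi=0,\qquad V_\xi=-\xi\ \text{ near }\Tcal,\qquad
\|\nabla V_\xi-\nabla w_\xi\|_{L^2(\R^3)}+\|\Pi_\xi-\pi_\xi\|_{L^2(\R^3)}\le\delta|\xi| .
\end{equation}
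No equation links $V_\xi$ to $\Pi_\xi$. Taking $z=b+V_b$ in \eqref{green} and letting $\delta\to0$ gives $8\,b\cdot\Rcal\xi=\int\nabla w_\xi:\nabla w_b$. So $\Rcal$ is symmetric and positive definite.

From now on $\eps$ is so small that $La\le\eps/2$. We set
\[
U=\bigcup_iB_{La}(x_i),\qquad\text{so that}\qquad |U|\le C_\delta(a/\eps)^3\to0 .
\]
Let $X_\eps$ be the space of fields $\phi\in C_c^\infty(\Omega;\R^3)$ whose divergence vanishes near every $\Tcal_i$. For $\phi\in X_\eps$ put
\[
d_i=\zeta\Big(\frac{x-x_i}a\Big)(\phi-\phi_i),\qquad G_i=B_a(x_i)\setminus\Tcal_i .
\]
Then $\dv d_i$ belongs to $C_c^\infty(G_i)$ and has integral zero. We may therefore define, linearly in $\phi$,
\begin{align*}
\hat\phi&=\phi-\sum_i\big(d_i-\Bcal_{G_i}\dv d_i\big),&
Z&=\sum_iV_{\phi_i}\Big(\frac{x-x_i}a\Big),\\
\Phi&=\hat\phi+Z,&
\theta&=\frac1a\sum_i\Pi_{\phi_i}\Big(\frac{x-x_i}a\Big).
\end{align*}
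We will test the momentum equation with $\Phi$ and the continuity equation with $\theta$. Fix an exponent $r\in(3,\infty)$.

\begin{lem}\label{lem:test}
Let $\phi\in X_\eps$. Then $\Phi,\theta\in C_c^\infty(\Oe)$ and $\dv\Phi=\dv\phi$. The functions $\Phi-\phi$, $Z$ and $\theta$ vanish outside $U$, and
\begin{gather}
\|\nabla\hat\phi\|_s\le C\|\nabla\phi\|_s\qquad\text{for }s\in\{2,r\},\label{t1}\\
\|\Phi\|_\infty+a\|\nabla Z\|_\infty+a\|\theta\|_\infty+a^2\|\nabla\theta\|_\infty\le C_\delta\|\nabla\phi\|_r .\label{t2}
\end{gather}
\end{lem}

\begin{proof}
All the fields added to $\phi$ are solenoidal and supported in $U$. Near $\Tcal_i$ we have $\hat\phi=\phi_i$ and $Z=-\phi_i$, so $\Phi=0$ there. Estimate \eqref{t1} follows from \eqref{Ploc} with $L=1$ and from (B). By Morrey's inequality, $\|\hat\phi\|_\infty$ and $|\phi_i|$ are at most $C\|\nabla\phi\|_r$. Now \eqref{t2} follows by scaling.
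\end{proof}

The next lemma produces the friction term. The field $z$ in it need not be solenoidal, and the constant does not depend on $\delta$.

\begin{lem}\label{lem:drag}
For all $\phi\in X_\eps$ and $z\in H^1_0(\Oe)$,
\[
\bigg|\int_\Omega\nabla z:\nabla\Phi-\theta\dv z-\frac{\Rcal z\cdot\phi}{\sigma^2}\bigg|\le C(\delta+\sigma)\,\frac{\|\nabla z\|_2}{\sigma}\,\|\nabla\phi\|_2 .
\]
\end{lem}

\begin{proof}
Let $b_i$ be the mean of $z$ over $P_i$. Choose $\eta_i\in C_c^\infty(P_i;[0,1])$ with $\eta_i=1$ on $B_{\eps/2}(x_i)$ and $|\nabla\eta_i|\le C/\eps$. The field $z^i=b_i+\eta_i(z-b_i)$ equals $z$ on $B_{La}(x_i)$ and $b_i$ outside $P_i$. Poincar\'e's inequality on the cube gives $\|\nabla z^i\|_{L^2(\R^3)}\le C\|\nabla z\|_{L^2(P_i)}$.

Apply \eqref{green} to $y\mapsto z^i(x_i+ay)$ with $\xi=\phi_i$. Replace $(w_\xi,\pi_\xi)$ by $(V_\xi,\Pi_\xi)$, and bound the error by \eqref{approx} and the Cauchy--Schwarz inequality. In the variable $x$ the result is
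\[
\bigg|\int_{P_i}\big(\nabla z:\nabla Z-\theta\dv z\big)-8a\,b_i\cdot\Rcal\phi_i\bigg|\le C\delta\,a^{1/2}|\phi_i|\,\|\nabla z\|_{L^2(P_i)} .
\]
Since $8a=\sigma^{-2}|P_i|$, we have $8a\,b_i\cdot\Rcal\phi_i=\sigma^{-2}\int_{P_i}\Rcal z\cdot\phi^\sharp$ and $a^{1/2}|\phi_i|\le\sigma^{-1}\|\phi^\sharp\|_{L^2(P_i)}$. Summing over $i$ yields
\[
\bigg|\int_\Omega\nabla z:\nabla Z-\theta\dv z-\frac{\Rcal z\cdot\phi^\sharp}{\sigma^2}\bigg|\le\frac{C\delta}\sigma\|\nabla z\|_2\|\phi^\sharp\|_2\le\frac{C\delta}\sigma\|\nabla z\|_2\|\nabla\phi\|_2 .
\]
By \eqref{t1} and Lemma~\ref{lem:P}, changing $Z$ to $\Phi$ and $\phi^\sharp$ to $\phi$ costs at most
\[
\|\nabla z\|_2\|\nabla\hat\phi\|_2+C\sigma^{-2}\|z\|_2\|\phi-\phi^\sharp\|_2\le C\|\nabla z\|_2\|\nabla\phi\|_2 .\qedhere
\]
\end{proof}

\subsection{A criterion for Darcy's law}

For a space $X$ of functions of $x$, let $C_c^\infty(0,T)\otimes X$ denote the finite sums of products of an element of $C_c^\infty(0,T)$ and an element of $X$. Put
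\[
\Acal_\eps=\big\{\phi\in C_c^\infty(0,T)\otimes X_\eps:\ \|\partial_t\nabla\phi\|_{L^2_T(L^r)}\le1\big\}.
\]
Every $\phi\in\Acal_\eps$ satisfies $\|\nabla\phi\|_{L^\infty_T(L^r)}\le\sqrt T$. We form $\Phi$ and $\theta$ at each time. By linearity they belong to $C_c^\infty((0,T)\times\Oe)$, and Lemma~\ref{lem:test} applies to their time derivatives as well.

\begin{prop}\label{prop}
Let $F=\rho_0f+g\in L^2_T(L^2)$. Let $u_\eps\in L^2(0,T;H^1_0(\Oe))$ satisfy $\|\nabla u_\eps\|_{L^2_T(L^2)}\le C\sigma$, and let $p_\eps\in L^1((0,T)\times\Oe)$ satisfy $\avg{p_\eps}=0$. Assume that, as $\eps\to0$ with any fixed $\delta$,
\begin{enumerate}
\item[(i)] $\iint v_\eps\cdot\nabla\psi\to0$ for each $\psi\in C_c^\infty((0,T)\times\R^3)$, where $v_\eps=\sigma^{-2}u_\eps$;
\item[(ii)] $\iint u_\eps\cdot\nabla\theta\to0$ uniformly in $\phi\in\Acal_\eps$;
\item[(iii)] $\iint\nabla u_\eps:\nabla\Phi-p_\eps\dv\Phi-F\cdot\Phi\to0$ uniformly in $\phi\in\Acal_\eps$.
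\end{enumerate}
Then $v_\eps\weak u$ in $L^2_T(L^2)$ and $p_\eps\to p$ in $H^{-1}(0,T;L^{r'}(\Omega))$, where $r'=r/(r-1)$ and $(u,p)$ is the unique solution of \eqref{Darcy}.
\end{prop}

\begin{proof}
\emph{Step 1:} The velocity.

Apply Lemma~\ref{lem:drag} to $z=u_\eps(t)$, integrate in time, and use (ii) and (iii). Since $\dv\Phi=\dv\phi$ and $|\Phi-\phi|\le C_\delta\mathbf 1_U$, the quantity
\[
\omega_\eps:=\sup_{\phi\in\Acal_\eps}\bigg|\iint(\Rcal v_\eps-F)\cdot\phi-p_\eps\dv\phi\bigg|
\]
satisfies $\limsup_{\eps\to0}\omega_\eps\le C\delta$. It does not depend on $\delta$, so $\omega_\eps\to0$.

By Lemma~\ref{lem:P}, $v_\eps$ is bounded in $L^2_T(L^2)$. Let $u$ be a weak limit point. Then $u\in L^2(0,T;L^2_{\rm sol})$ by (i). Solenoidal fields in $C_c^\infty(\Omega)$ belong to every $X_\eps$, so $\omega_\eps\to0$ shows that $F-\Rcal u$ is orthogonal to $L^2(0,T;L^2_{\rm sol})$. Hence $F-\Rcal u=\nabla p$, and $(u,p)$ solves \eqref{Darcy}. The difference $w$ of the velocities of two solutions satisfies $\iint\Rcal w\cdot w=0$. So the solution is unique, and the whole sequence converges.

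\smallskip
\emph{Step 2:} The pressure.

Subtracting the equation for $(u,p)$, we find
\[
\omega_\eps':=\sup_{\phi\in\Acal_\eps}\bigg|\iint(p_\eps-p)\dv\phi\bigg|\le\omega_\eps+\sup_{\phi\in\Acal_\eps}\bigg|\iint\Rcal(v_\eps-u)\cdot\phi\bigg| .
\]
The set $\bigcup_\eps\Acal_\eps$ is bounded in $H^1((0,T)\times\Omega)$, hence precompact in $L^2$. Thus $\omega_\eps'\to0$.

Let $\psi\in C_c^\infty(0,T)\otimes C_c^\infty(\Omega)$ with $\|\partial_t\psi\|_{L^2_T(L^r)}\le1$. For fixed $\eps$ choose $\chi_k\in C_c^\infty(\Oe;[0,1])$ with $\chi_k\to1$ pointwise in $\Oe$ and $\int\chi_k\ge|\Omega|/2$. The function
\[
\psi_k=\chi_k\bigg(\psi-\frac{\int_\Omega\chi_k\psi}{\int_\Omega\chi_k}\bigg)
\]
has spatial mean zero, vanishes near the particles, and satisfies $\|\partial_t\psi_k\|_{L^2_T(L^r)}\le3$. By (B) we have $\Bcal_\Omega\psi_k\in C\Acal_\eps$, so $|\iint(p_\eps-p)\psi_k|\le C\omega_\eps'$. Let $k\to\infty$. Dominated convergence and $\avg{p_\eps}=0$ give
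\[
\bigg|\iint\big(p_\eps-(p-\avg p)\mathbf 1_{\Oe}\big)\psi\bigg|\le C\omega_\eps' .
\]
Such $\psi$ are dense in the unit ball of $H^1_0(0,T;L^r(\Omega))$, whose dual is $H^{-1}(0,T;L^{r'}(\Omega))$. Since $(p-\avg p)\mathbf 1_{\Oe}\to p$ in $L^2_T(L^2)$, the claim follows.
\end{proof}

\section{Homogenization of the steady system at low Mach number}\label{sec:steady}

\subsection{A priori estimates}

\begin{lem}\label{lem:steady}
In the setting of Theorem~\ref{thm:steady},
\[
\sigma^{-1}\|\nabla u_\eps\|_2+\|p_\eps\|_2\le C,\qquad
\|\rho_\eps-\bar\rho_\eps\|_{L^2(\Oe)}+\|\rho_\eps-\bar\rho_\eps\|_{L^{2\gamma}(\Oe)}^\gamma\le C\eps^\beta .
\]
\end{lem}

\begin{proof}
Let $K=\|\rho_\eps f+g\|_2$. The energy inequality and Lemma~\ref{lem:P} give $\|\nabla u_\eps\|_2\le C\sigma K$.

Take $\delta=1$ and $\phi=\Bcal_\Omega\psi\in X_\eps$, where $\psi\in C_c^\infty(\Oe)$ has mean zero. By scaling, $\|\nabla Z\|_2^2\le Ca\sum_i|\phi_i|^2\le C\sigma^{-2}\|\phi^\sharp\|_2^2$. So \eqref{t1} and Lemma~\ref{lem:P} give $\|\Phi\|_2+\sigma\|\nabla\Phi\|_2\le C\|\psi\|_2$. Testing \eqref{St} with $\Phi$ yields $|\int p_\eps\psi|\le CK\|\psi\|_2$. Hence $\|p_\eps\|_2\le CK$.

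Put $c=\avg{\rho_\eps^\gamma}^{1/\gamma}\ge\bar\rho_\eps\ge\rho_0$. In $\Oe$, both $c^{\gamma-1}|\rho_\eps-c|$ and $|\rho_\eps-c|^\gamma$ are at most $|\rho_\eps^\gamma-c^\gamma|=\eps^\beta|p_\eps|$. Since $\|\rho_\eps-\bar\rho_\eps\|_{L^s(\Oe)}\le2\|\rho_\eps-c\|_{L^s(\Oe)}$, we obtain
\[
\|\rho_\eps-\bar\rho_\eps\|_{L^2(\Oe)}+\|\rho_\eps-\bar\rho_\eps\|_{L^{2\gamma}(\Oe)}^\gamma\le C\eps^\beta K .
\]
By H\"older's inequality $K\le C(1+\|\rho_\eps\|_{2\gamma})\le C(1+\eps^\beta K)$, and so $K\le C$.
\end{proof}

\subsection{Convergence proof}

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Lemma~\ref{lem:steady} and $|\Omega\setminus\Oe|\to0$ give $\rho_\eps\to\rho_0$ in $L^{2\gamma}(\Omega)$. We apply Proposition~\ref{prop} with $T=1$ and $r=6$, regarding the solutions as constant in time.

As in \cite{Ma}, the equation $\dv(\rho_\eps u_\eps)=0$ extends to $\R^3$. To see this, multiply a test function by cut-offs in $C_c^\infty(\Oe;[0,1])$ that equal $1$ at distance at least $1/k$ from $\partial\Oe$ and have gradient $O(k)$. Dominated convergence applies as $k\to\infty$, because $\rho_\eps|u_\eps|/\dist(\cdot,\partial\Oe)$ is integrable by Hardy's inequality. Thus
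\[
\bar\rho_\eps\int u_\eps\cdot\nabla\psi=\int(\bar\rho_\eps-\rho_\eps)u_\eps\cdot\nabla\psi\qquad\text{for all }\psi\in C_c^\infty(\R^3).
\]
As $\|u_\eps\|_2\le C\sigma^2$, the integral in (i) is $O(\eps^\beta)$. For (ii) take $\psi=\theta(t)$. By \eqref{Ploc} we have $\|u_\eps\|_{L^2(U)}\le C_\delta a\sigma$. So \eqref{t2} bounds the integral by
\[
C_\delta\,\eps^\beta\cdot a\sigma\cdot a^{-2}=C_\delta\,\eps^{\beta-\frac32(\alpha-1)}\to0 .
\]
By \eqref{St}, the integral in (iii) equals $\iint(\rho_\eps-\rho_0)f\cdot\Phi$, which tends to zero uniformly.

Therefore $v_\eps\weak u$, and $p_\eps\to p$ in distributions. The limits do not depend on time. Since $p_\eps$ is bounded in $L^2(\Omega)$, it converges weakly there.
\end{proof}

\section{Homogenization of the evolutionary system at low Mach number}\label{sec:unsteady}

\subsection{A priori estimates}

Recall that $\bar\rho_\eps$ is constant in time and tends to $\rho_0>0$. Define
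\[
h(\rho)=\rho^\gamma-\bar\rho_\eps^\gamma-\gamma\bar\rho_\eps^{\gamma-1}(\rho-\bar\rho_\eps),\qquad
E(t)=\eps^{-\beta}\int_{\Oe}h(\rho_\eps(t)),\qquad D(t)=\frac{\|\nabla u_\eps(t)\|_2}\sigma .
\]
The function $h$ has a nondegenerate double zero at $\bar\rho_\eps$, is positive elsewhere on $[0,\infty)$, and grows like $\rho^\gamma$. Hence
\begin{equation}\label{h}
C^{-1}h\le\big|\rho^{\gamma/2}-\bar\rho_\eps^{\gamma/2}\big|^2\le Ch,\qquad
|\rho-\bar\rho_\eps|\le C\big(h^{1/2}+h^{1/\kappa}\big),\qquad \rho^\gamma\le C(1+h).
\end{equation}
The constants are uniform in $\eps$, as one sees by scaling $\bar\rho_\eps$ to $1$. Condition \eqref{beta} says exactly that
\[
\mu:=\sum_{s\in\{\kappa,2\}}\eps^{3/2}\big(\eps^\beta/a^3\big)^{1/s}\to0 .
\]
The following lemma shows that the mass flux $\rho_\eps u_\eps$ is close to $\bar\rho_\eps u_\eps$, both globally and near the particles.

\begin{lem}\label{lem:flux}
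At almost every time,
\[
\frac1{\sigma^2}\int_\Omega|\rho_\eps-\bar\rho_\eps||u_\eps|\le C\mu(1+E)D,\qquad
\frac1{a^2}\int_U|\rho_\eps-\bar\rho_\eps||u_\eps|\le C_\delta\,\mu(1+E)D .
\]
\end{lem}

\begin{proof}
Let $(A,\ell)$ be $(\Omega,\sigma)$ or $(U,a)$. In the second case the constants may depend on $\delta$. By Lemma~\ref{lem:P} or \eqref{Ploc}, $\|u_\eps\|_{L^2(A)}\le C\ell\|\nabla u_\eps\|_2$. Interpolation with $\|u_\eps\|_6\le C\|\nabla u_\eps\|_2$ gives
\[
\|u_\eps\|_{L^{s'}(A)}\le C\ell^{\frac52-\frac3s}\,\sigma D\qquad\text{for }s\in\{\kappa,2\},\quad s'=\tfrac s{s-1}\in[2,3).
\]
By \eqref{h} and H\"older's inequality,
\[
\frac1{\ell^2}\int_A|\rho_\eps-\bar\rho_\eps||u_\eps|\le C\sum_{s\in\{\kappa,2\}}(\eps^\beta E)^{1/s}\,\ell^{\frac12-\frac3s}\,\sigma D .
\]
The exponent of $\ell$ is negative and $\ell\ge a$, so we may replace $\ell$ by $a$. It remains to use $a^{1/2}\sigma=\eps^{3/2}$ and $E^{1/s}\le1+E$.
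\end{proof}

\begin{lem}\label{lem:energy}
In the setting of Theorem~\ref{thm:main}, $\|E\|_{L^\infty(0,T)}+\|D\|_{L^2(0,T)}\le C$.
\end{lem}

\begin{proof}
By conservation of mass, we may replace $\rho_\eps^\gamma$ by $h(\rho_\eps)$ in \eqref{energy}. Divide by $\sigma^2$. The initial terms are bounded by \eqref{data} and \eqref{h}. Lemmas~\ref{lem:P} and~\ref{lem:flux} give
\[
\frac1{\sigma^2}\int_\Omega|\rho_\eps f+g||u_\eps|\le CD+C\mu(1+E)D\le\tfrac12D^2+C+C\mu^2E^2 .
\]
So there is a constant $C_1$, independent of $\eps$, such that for almost every $t$
\[
E(t)+\int_0^tD^2\le Y(t):=C_1+C_1\mu^2\int_0^tE^2 .
\]
For fixed $\eps$ the function $E$ is bounded, so $Y$ is Lipschitz, and $Y'\le C_1\mu^2Y^2$. Hence $1/Y\ge1/C_1-C_1\mu^2T$. Since $\mu\to0$, we get $Y\le2C_1$ for small $\eps$.
\end{proof}

In particular $\rho_\eps$ is bounded in $L^\infty_T(L^\gamma)$. Condition \eqref{beta} implies $\eps^\beta\le(a/\eps)^3$, so the last inequality in \eqref{h} also gives, at almost every time,
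\begin{equation}\label{mass}
\int_U\rho_\eps+\rho_\eps^{3/2}\le C\big(|U|+\eps^\beta\big)\le C_\delta(a/\eps)^3 .
\end{equation}

\subsection{Convergence proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1:} Convergence of the density.

We have $\bar\rho_\eps\to\rho_0$ and $|\Omega\setminus\Oe|\to0$. So Lemma~\ref{lem:energy} and \eqref{h} show that $\rho_\eps^{\gamma/2}\to\rho_0^{\gamma/2}$ in $L^\infty_T(L^2)$ and $\rho_\eps\to\rho_0$ in $L^\infty_T(L^1)$.

The other assertions follow from Proposition~\ref{prop} with
\[
\frac1r=\frac23-\frac1\kappa,\qquad\text{so that}\quad 6\le r<\infty\quad\text{and}\quad r'=q .
\]
The required bound on $\nabla u_\eps$ is in Lemma~\ref{lem:energy}. It remains to check (i)--(iii). Fix $\delta$ and let $\phi\in\Acal_\eps$. None of the constants below depends on $\phi$.

\smallskip
\emph{Step 2:} The continuity equation.

For $\psi\in C_c^\infty((0,T)\times\R^3)$ it reads
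\[
-\bar\rho_\eps\iint u_\eps\cdot\nabla\psi=\sigma^2\iint\rho_\eps\partial_t\psi+\iint(\rho_\eps-\bar\rho_\eps)u_\eps\cdot\nabla\psi .
\]
Fix $\psi$ and divide by $\sigma^2$. The first term on the right tends to $\iint\rho_0\partial_t\psi=0$, and the second is $O(\mu)$ by Lemmas~\ref{lem:flux} and~\ref{lem:energy}. This proves (i).

Now take $\psi=\theta$. By \eqref{t2}, \eqref{mass} and the same two lemmas, the right-hand side is bounded in modulus by
\[
C_\delta\frac{\sigma^2}a\Big(\frac a\eps\Big)^3+\frac{C_\delta}{a^2}\int_0^T\!\!\int_U|\rho_\eps-\bar\rho_\eps||u_\eps|\le C_\delta(a+\mu).
\]
This proves (ii).

\smallskip
\emph{Step 3:} The momentum equation.

Testing it with $\Phi$ shows that the integral in (iii) equals
\[
\iint(\rho_\eps-\rho_0)f\cdot\Phi-\iint\dv u_\eps\,\dv\phi+\sigma^2\iint\rho_\eps u_\eps\cdot\partial_t\Phi+\iint\rho_\eps u_\eps\otimes u_\eps:\nabla\Phi .
\]
We use Lemma~\ref{lem:test} and $\|u_\eps\|_{L^2_T(L^6)}\le C\sigma$. The first three terms are bounded by
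\[
C_\delta\|\rho_\eps-\rho_0\|_{L^\infty_T(L^1)},\qquad C\sigma,\qquad C_\delta\,\sigma^3\|\rho_\eps\|_{L^\infty_T(L^{6/5})},
\]
respectively, and so tend to zero. In the last term write $\nabla\Phi=\nabla\hat\phi+\nabla Z$. By H\"older's inequality and \eqref{mass}, it is bounded by
\[
C\sigma^2\operatorname*{ess\,sup}_{t}\Big(\|\rho_\eps\|_\kappa\|\nabla\hat\phi\|_r+\|\rho_\eps\|_{L^{3/2}(U)}\|\nabla Z\|_\infty\Big)
\le C_\delta\,\sigma^2\Big(1+\frac{a^2}{\eps^2}\cdot\frac1a\Big)=C_\delta(\sigma^2+\eps).
\]
This proves (iii) and the theorem.
\end{proof}

\begin{thebibliography}{GBNN26}

\bibitem[All90]{Al} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II}, Arch. Ration. Mech. Anal. 113 (1990), 209--259 and 261--298.

\bibitem[AB02]{AB} N.~Ansini and A.~Braides, \emph{Asymptotic analysis of periodically-perforated nonlinear media}, J. Math. Pures Appl. 81 (2002), 439--451.

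\bibitem[BFO22]{BFO} P.~Bella, E.~Feireisl and F.~Oschmann, \emph{$\Gamma$-convergence for nearly incompressible fluids}, arXiv:2212.06729.

\bibitem[BLMO25]{BLMO} P.~Bella, F.~Lemming, R.~Marziani and F.~Oschmann, \emph{Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains}, arXiv:2505.11213.

\bibitem[BO22]{BO} P.~Bella and F.~Oschmann, \emph{Homogenization and low Mach number limit of compressible Navier--Stokes equations in critically perforated domains}, J. Math. Fluid Mech. 24 (2022), no.~79.

\bibitem[DFL17]{DFL} L.~Diening, E.~Feireisl and Y.~Lu, \emph{The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system}, ESAIM Control Optim. Calc. Var. 23 (2017), 851--868.

\bibitem[FNP01]{FNP} E.~Feireisl, A.~Novotn\'y and H.~Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

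\bibitem[GBNN26]{GBNN} M.~Gahn, K.~Bhandari, \v S.~Ne\v casov\'a and M.~Neuss-Radu, \emph{Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains}, arXiv:2606.19872.

\bibitem[Gal11]{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem[Giu21]{Gi} A.~Giunti, \emph{Derivation of Darcy's law in randomly perforated domains}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2101.01046.

\bibitem[Hil18]{Hi} M.~Hillairet, \emph{On the homogenization of the Stokes problem in a perforated domain}, Arch. Ration. Mech. Anal. 230 (2018), 1179--1228.

\bibitem[HKS21]{HKS} R.~M.~H\"ofer, K.~Kowalczyk and S.~Schwarzacher, \emph{Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains}, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2007.09031. Numbering refers to the arXiv version.

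\bibitem[HNO24]{HNO} R.~M.~H\"ofer, \v S.~Ne\v casov\'a and F.~Oschmann, \emph{Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law}, arXiv:2403.12616.

\bibitem[JLP24]{JLP} W.~Jing, Y.~Lu and C.~Prange, \emph{Unified quantitative analysis of the Stokes equations in dilute perforated domains via layer potentials}, arXiv:2409.16960.

\bibitem[LM98]{LM} P.-L.~Lions and N.~Masmoudi, \emph{Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl. 77 (1998), 585--627.

\bibitem[Lu19]{Lu} Y.~Lu, \emph{Homogenization of Stokes equations in perforated domains: a unified approach}, arXiv:1908.08259.

\bibitem[LS18]{LS} Y.~Lu and S.~Schwarzacher, \emph{Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes}, J. Differential Equations 265 (2018), 1371--1406.

\bibitem[Mas02]{Ma} N.~Masmoudi, \emph{Homogenization of the compressible Navier--Stokes equations in a porous medium}, ESAIM Control Optim. Calc. Var. 8 (2002), 885--906.

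\bibitem[Tar80]{Ta} L.~Tartar, \emph{Incompressible fluid flow in a porous medium: convergence of the homogenization process}, appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\end{thebibliography}

\end{document}
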